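# Galois distinction for GL(n): multiplicity-free parameters, unitary cores and a graded model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E/F$ be a quadratic extension of $p$-adic fields. We classify the irreducible $GL_n(F)$-distinguished representations of $GL_n(E)$ whose Langlands parameter is multiplicity free. For arbitrary irreducible representations we prove a necessary condition and a sufficient condition in terms of a unitary "core". We also show that distinction is decided by an explicit graded module over a quiver Hecke algebra, and determine its behaviour under the Zelevinsky involution.

## 1. Introduction

Let $\sigma$ be the conjugation of $E/F$, let $\eta$ be the associated quadratic character of $F^\times$, and put $\nu=|\det|_E$. A representation $\pi$ of $GL_n(E)$ is *distinguished* if $\mathrm{Hom}_{GL_n(F)}(\pi,1)\ne0$, and *$\eta$-distinguished* if $\mathrm{Hom}_{GL_n(F)}(\pi,\eta\circ\det)\neq 0$. Put $\pi^*=(\pi^\sigma)^\vee$, and call $\pi$ *selfdual* if $\pi^*\simeq\pi$.

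### Previous results

Irreducible distinguished representations are selfdual [Fl]. Matringe disproved a converse attributed to Jacquet by classifying the distinguished principal series [M1]. He then treated generic [M2] and unitary [M3] representations. Gurevich treated ladder representations and gave a general necessary condition through standard modules [Gu]. Gurevich, Ma and Mitra treated products of mutually unlinked ladders, and showed that Jacquet's converse fails even on a single cuspidal line [GMM]. To my knowledge these are the largest classes classified so far.

Hecke modules have also been used. Broussous gave a criterion for Iwahori-spherical representations of certain unramified Galois pairs [Br]. Shtotland used a geometric model to reprove a necessary condition for symplectic periods [Sh].

### Notation

An irreducible $\pi$ is the product of its components on the cuspidal lines. It is distinguished if and only if it is selfdual and its component on each selfdual line is distinguished. Necessity follows from the geometric lemma, since only the closed orbit contributes when such a component is split off. Sufficiency follows from (D2) below.

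We therefore fix a selfdual line
$$\{\rho_j=\rho\nu^j : j\in c+\mathbb Z\},\qquad \rho\simeq\rho^*\text{ cuspidal},\quad c\in\{0,\tfrac12\}.$$
The representation $\rho$ is distinguished or $\eta$-distinguished, but not both [Ka, AKT]. Put $\varepsilon=1$ or $-1$ accordingly, and put $\kappa=(-1)^{2c}\varepsilon$. Twisting by a character extending $\eta$ changes the signs of $\varepsilon$ and $\kappa$.

We identify a segment $\Delta=[a,b]$ with its essentially square-integrable representation, so $\Delta^*=[-b,-a]$. The selfdual segments of the line are distinguished exactly when $\kappa=1$. Let $L(\mathfrak m)$ be the Langlands quotient attached to a multisegment $\mathfrak m$. Counting with multiplicity, let

- $f(\mathfrak m)$ be the number of selfdual segments of $\mathfrak m$;
- $t(\mathfrak m)$ be the largest number of segments of $\mathfrak m$ that contain $c$ and are pairwise nested.

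Clearly $f\le t$.

### New results

**Theorem A.** *Consider the condition*
$$\mathfrak m=\mathfrak m^*\quad\text{and}\quad f(\mathfrak m)=\begin{cases}t(\mathfrak m)&\text{if }\kappa=1,\\0&\text{if }\kappa=-1.\end{cases}\tag{$\star$}$$
*If $(\star)$ holds, then $L(\mathfrak m)$ is distinguished. The converse holds whenever no segment containing $c$ is repeated in $\mathfrak m$.*

In particular, this classifies all distinguished irreducible representations whose parameter is a multiplicity-free representation of $W_E\times SL_2(\mathbb C)$.

For example, take $\rho=1$, integers $0\le p_1<\dots<p_\ell$, an involution $w\in S_\ell$, and $\mathfrak m=\sum_k[-p_k,p_{w(k)}]$. Then $L(\mathfrak m)$ is distinguished exactly when all columns of the Robinson–Schensted shape of $w$ have odd length. It is $\eta$-distinguished exactly when they all have even length. Only the longest $w$ gives a ladder.

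A *ladder* is a sequence of segments with strictly increasing beginnings and ends. Define a partition $\lambda=\lambda(\mathfrak m)$ by letting $\lambda_1+\dots+\lambda_k$ be the largest size of a union of $k$ ladders formed from segments of $\mathfrak m$ containing $c$ [Gr]. It has $t(\mathfrak m)$ parts. Define $\mu=\mu(\mathfrak m)$ in the same way from the segments containing both $c$ and $-c$, and pad it with zeros.

Let $U(a,b)$ be the unitary Speh representation on $\rho$ with $b$ segments of length $a$. For selfdual $\pi=L(\mathfrak m)$, put
$$\mathrm{core}(\pi)=\prod_{p=1}^{t(\mathfrak m)}U(\mu_p+2c,\;2\lambda_p-\mu_p).$$

**Theorem B.** *Let $\pi$ be any selfdual irreducible representation on the line.*

1. *If $\pi$ is distinguished, so is $\mathrm{core}(\pi)$. That is, each non-distinguished Speh factor of the core occurs an even number of times.*
2. *If every Speh factor of the core is distinguished, so is $\pi$.*

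In §4 we define explicit graded modules $M^\varepsilon_\gamma$ over the quiver Hecke algebras of type $A$. They depend only on $\varepsilon$ and the multiset $\gamma$ of exponents in the cuspidal support.

**Theorem C.** *An irreducible $\pi$ with support $\gamma=-\gamma$ is distinguished if and only if the corresponding simple module is a quotient of $M_\gamma^\varepsilon$. Consequently:*

1. *Distinction of $L(\mathfrak m)$ depends only on $\mathfrak m$ and $\varepsilon$, and not otherwise on $\rho$ or $E/F$.*
2. *Let $\pi^Z$ be the Zelevinsky dual. If $c=0$, then $\pi$ is distinguished if and only if $\pi^Z$ is. If $c=\frac12$, then $\pi$ is distinguished if and only if $\pi^Z$ is $\eta$-distinguished.*

One case is left without a closed formula: $\mathfrak m$ repeats a segment containing $c$, and the core has non-distinguished factors, all of even multiplicity. Theorem C reduces each instance of it to finite-dimensional linear algebra. The core alone does not always decide distinction. For $\varepsilon=-1$, the representations $\rho\times\rho$ and $\rho\times[-1,1]$ have the same core, and only the first is distinguished.

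The main difficulty is to show that a period on an induced representation descends to its irreducible quotient. We do this by giving every period a degree, and showing that it lies in the wrong degree to come from another constituent.

## 2. Standard facts

### Distinction

**(D1)** For irreducible $\pi$, the space of invariant forms has dimension at most one. If it is nonzero, then $\pi^\vee\simeq\pi^\sigma$, so $\pi^\vee$ is distinguished too [Fl].

**(D2)** Products of distinguished representations are distinguished. If $\pi$ is distinguished and $\tau$ is irreducible, then $\tau\times\pi\times\tau^*$ is distinguished ([BD]; [Gu, Lemma 2.2, Proposition 2.3]).

**(D3)** $U(a,b)$ is distinguished if and only if $(-1)^{a-1}\varepsilon=1$. On our line this says $(-1)^{b-1}\kappa=1$. A product of such representations is irreducible. It is distinguished if and only if each non-distinguished factor occurs an even number of times [M3].

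### Words

A *word* of $\pi$ is a sequence $i=(i_1,\dots,i_r)$ such that $\rho_{i_1}\otimes\dots\otimes\rho_{i_r}$ occurs in its Jacquet module. The multisets of words of the irreducible representations are linearly independent. The words of a product are the shuffles of words of its factors.

The words of $\pi^Z$ are the reversed words of $\pi$. Those of $\pi^*$ are their *mirror images*, obtained by reversing and negating. The segment $[a,b]$ has the single word $(b,b-1,\dots,a)$. See [Ze, LM] for these facts and for (Z1).

**(Z1)** Order $\mathfrak m$ so that no segment precedes an earlier one. The product $\nabla(\mathfrak m)$ of its segments is independent of this order and has socle $L(\mathfrak m)$. Its constituents $L(\mathfrak n)$ arise by repeatedly replacing two linked segments by their union and intersection.

**(Z2)** [Ja, Mi] Let $n$ be maximal such that a word of $\pi=L(\mathfrak m)$ begins with $j^n$. Then $\pi\hookrightarrow\rho_j^{\times n}\times\pi_1$ for a unique irreducible $\pi_1$, and no word of $\pi_1$ begins with $j$.

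To compute $\pi_1$, list the segments by decreasing beginning, breaking ties by increasing end. Write "(" for each end $j$ and ")" for each end $j-1$. Remove $j$ from the segments corresponding to the unmatched "(".

**(Z3)** [KrL] The words of $U(a,b)$ are the shifted content sequences of the standard tableaux of an $a\times b$ rectangle, each with multiplicity one. Hence adjacent letters are distinct, and the letters $\pm\frac12$ alternate. If $|a-b|=1$, each of $\pm\frac12$ occurs $\min(a,b)$ times. The words of $U(k,k+1)$ begin with $-\frac12$.

### Hecke algebras

Let $G$ be the general linear group with cuspidal datum $\rho^{\otimes r}$, and let $P$ be the corresponding standard parabolic. Its Bernstein block is the module category of an affine Hecke algebra. Jacquet functors correspond to restriction, and parabolic induction to coinduction [BK, He].

This algebra is generated inside $\mathbb C(z_1,\dots,z_r)\rtimes S_r$ by the $z_k^{\pm1}$ and the elements
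$$\frac{z_k-qz_{k+1}}{z_k-z_{k+1}}(1-s_k).$$
Here $q>1$, and $z_k$ acts on $\bigotimes_l\rho\nu^{a_l}$ by $q^{a_k}$.

Fix a multiset $\gamma=-\gamma$ of size $r$ in $c+\mathbb Z$. Put $A=\bigoplus_i\mathbb C[y_1,\dots,y_r]e(i)$, where $i$ runs through the words of content $\gamma$ and the $e(i)$ are orthogonal idempotents. Put $\alpha_k=y_k-y_{k+1}$. The quiver Hecke algebra $R$ is generated by $A$ and the operators
$$\psi_ke(i)=\begin{cases}\alpha_k^{-1}(1-s_k)e(i)&i_{k+1}=i_k,\\ \alpha_ks_ke(i)&i_{k+1}=i_k+1,\\ s_ke(i)&\text{otherwise.}\end{cases}$$
The substitution $z_ke(i)=q^{i_k}\exp(y_k)e(i)$ identifies the completion of the Hecke algebra at $\gamma$ with the completion $\widehat R$ [BrK, Ro]. We identify finite-length representations of support $\gamma$ with their modules.

Put $j\cdot j'=2,-1,0$ according as $|j-j'|$ is $0$, $1$, or larger, and extend this pairing additively to multisets. Grade $R$ by $\deg y_k=2$ and $\deg\psi_ke(i)=-i_k\cdot i_{k+1}$. Write $V\langle d\rangle$ for $V$ with degrees raised by $d\in\frac12\mathbb Z$.

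**(K1)** Each irreducible $\pi$ has a grading for which all $e(i)\pi$ have graded dimension symmetric about $0$. We always use it. In a product, graded as a coinduced module, a shuffle adds $j\cdot j'$ to the degree for each pair of letters $j,j'$ that it inverts [KL].

**(K2)** If a finite-dimensional graded module has simple socle $\pi\langle d\rangle$, then every other composition factor $\tau\langle d'\rangle$ has $d'<d$.

Indeed, by [VV], $R$ is the Ext-algebra of a Verdier selfdual semisimple complex. It is therefore graded Morita equivalent to a nonnegatively graded algebra with semisimple degree-zero part, and the simple modules of (K1) correspond to modules in degree zero.

## 3. The orbit filtration

Let $H=G^\sigma$ and $X=\{x\in G:x\sigma(x)=1\}\simeq G/H$. Let $N$ be the completion at $\gamma$ of the Hecke module of $C_c^\infty(X)$. For $V$ of finite length and support $\gamma$,
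$$\mathrm{Hom}_{\widehat R}(N,V)=\mathrm{Hom}_G(C_c^\infty(X),V)=\mathrm{Hom}_H(V^\vee,1).\tag{1}$$
Thus the simple quotients of $N$ are exactly the distinguished irreducibles.

Call $(w,i)$ *admissible* if $w\in S_r$ is an involution, $i_{w(k)}=-i_k$ for all $k$, and, when $\varepsilon=-1$, $w$ has no fixed point. For such a pair put
$$O_{w,i}=\mathbb C[[y]]e(i)/(y_k+y_{w(k)})_k=\widehat A/\mathfrak p_{w,i}.$$
The $\mathfrak p_{w,i}$ are distinct primes.

A division of $\{1,\dots,r\}$ into consecutive blocks gives a Young subgroup $W'$ and a parabolic subalgebra $R'\subset\widehat R$. A *class* is a nonempty set consisting of all involutions in one $W'$-double coset. A set of involutions is *open* if it is upward closed in the Bruhat order.

**Lemma 3.1.** *There are $\widehat A$-submodules $N_\Omega$, for $\Omega$ open, which exhaust $N$ and satisfy $N_\emptyset=0$ and $N_{\Omega\cup\Omega'}=N_\Omega+N_{\Omega'}$. They have the following properties.*

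(a) *If $w$ is minimal in $\Omega$, then $\mathrm{gr}_w:=N_\Omega/N_{\Omega\setminus w}\simeq\bigoplus_iO_{w,i}$, summed over admissible $(w,i)$.*

(b) *If $\Omega$ is a union of classes, $N_\Omega$ is $R'$-stable. This gives an $R'$-subquotient $N[Y]$ for each class $Y$.*

(c) *If $W'=\langle s_k\rangle$, $w(k)<w(k+1)$ and $s_kw\ne ws_k$, then $N[\{w,s_kws_k\}]$ is coinduced from $\mathrm{gr}_w$.*

(d) *If $(w,i)$ is admissible, $w(k)=k+1$ and $(i_k,i_{k+1})=(-\frac\varepsilon2,\frac\varepsilon2)$, then $\psi_k$ maps $e(i)\mathrm{gr}_w$ onto $e(s_ki)\mathrm{gr}_w$.*

(e) *Suppose the elements of $Y$ permute the blocks. Then $N[Y]$ is the completed Hecke module of a tensor product. It has a factor $C_c^\infty(GL_n(E)/GL_n(F))$ for each fixed block, and a twisted regular representation for each exchanged pair.*

*Proof.* We use the geometric lemma for Galois pairs ([JLR, LR, Of]; see [Gu, §2.1] for its dual form).

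Let $Q$ be a standard parabolic with Levi $J$. Its orbits on $X$ are the nonempty intersections of $X$ with its double cosets. Each contains an involutive permutation matrix $v$ that is minimal in its double coset. Put $J'=J\cap vJv^{-1}$, and let $J'_v$ be the stabilizer of $v$ in $J'$. The normalized Jacquet module of $C_c^\infty(Q\cdot v)$ is the representation of $J$ parabolically induced from $C_c^\infty(J'/J'_v)$. No modulus character occurs.

Take $Q=P$. Only orbits with $J'=J$ contribute to our block, and these are indexed by the involutions in $S_r$. Define $N_\Omega$ using functions supported on an open union of orbits whose contributing members are indexed by $\Omega$.

An exchanged pair $k,l$ contributes the regular bimodule twisted by $*$, namely $\mathbb C[z_k^{\pm1},z_l^{\pm1}]/(z_kz_l-1)$. A fixed point contributes a semisimple module, because $F^\times$ acts trivially. By (D1) this module is finite-dimensional. Its completion at $z_k=q^j$ is $\mathbb C$ if $j=0$ and $\varepsilon=1$, and is zero otherwise. This proves (a).

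Taking $Q\supset P$ gives (b), (c) and (e).

By (e), it suffices to prove (d) for $r=2$. Both spaces $e(i)N$ are then free of rank one over $\mathbb C[[y_1]]$, and $\psi_1^2=\pm2y_1$. So exactly one of the two maps $\psi_1$ is onto, and its source gives the word of the unique simple quotient. By (D3), that word is $(-\frac\varepsilon2,\frac\varepsilon2)$. ∎

Call $k$ an *ascent* of $w$ if $w(k)<w(k+1)$. In that case put $w^+=ws_k$ if $w$ fixes both $k$ and $k+1$, and $w^+=s_kws_k$ otherwise. Then $Y=\{w,w^+\}$ is a class for $\langle s_k\rangle$. Since $w$ is minimal in its double coset, $N_{\ge w}$ is $\psi_k$-stable.

**Lemma 3.2.** *For an ascent $k$, the operator $\psi_k$ induces an $s_k$-semilinear surjection $\mathrm{gr}_{w^+}\to\mathrm{gr}_w$. If $w$ fixes $k,k+1$ and $(w,i)$ is admissible, then $\alpha_k$ is injective on $e(i)N[Y]$.*

*Proof.* If $s_kw\ne ws_k$, then $N[Y]=\mathrm{Hom}_{\widehat A}(\widehat A\oplus\widehat A\psi_k,\mathrm{gr}_w)$. The kernel of evaluation at $1$ is $\mathrm{gr}_{w^+}$, since both consist of the elements killed by all $y_l+y_{w^+(l)}$. The operator $\psi_k$ maps this kernel onto the quotient.

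In the other case $i_k=i_{k+1}=0$, so
$$\psi_k\alpha_k+\alpha_k\psi_k=2\quad\text{on }e(i)N[Y].$$
Thus a $\psi_k$-stable subquotient killed by $\alpha_k$ is zero. Note that $\alpha_k$ kills $\mathrm{gr}_w$.

Applying this to the quotient by $\mathrm{gr}_{w^+}+\psi_k\mathrm{gr}_{w^+}$ gives surjectivity. The kernel of $\alpha_k^2$ is $\psi_k$-stable and meets $\mathrm{gr}_{w^+}$ trivially. It is therefore killed by $\alpha_k$, and so is zero. ∎

Hence $N_{\ge w}=N_{>w}+\psi_kN_{\ge w^+}$. In particular, $N$ is generated by $N_{\{w_0\}}$, where $w_0$ is the longest permutation.

**Lemma 3.3.** *Let $g:N\to\pi_1\boxtimes\dots\boxtimes\pi_\ell$ be a nonzero $R'$-linear map, with the $\pi_p$ irreducible. There is an admissible $(w,i)$ such that:*

- *$g(N_{>w})=0$ and $g(e(i)N_{\ge w})\neq0$, so $i$ is a concatenation of words of the $\pi_p$;*
- *$w$ is decreasing on each block;*
- *if $w$ permutes the blocks, every $\pi_p$ whose block is fixed is distinguished.*

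*Proof.* Choose a minimal open union of classes $\Omega$ with $g(N_\Omega)\ne0$, and a minimal class $Y\subset\Omega$. Then $g$ induces a nonzero map on $N[Y]$. Take $w\in\Omega$ maximal with $g(N_{\ge w})\ne0$. Necessarily $w\in Y$.

An ascent inside a block would give $N_{\ge w}\subset R'N_{>w}$, a contradiction. The last assertion follows from Lemma 3.1(e). ∎

## 4. The graded model

Call an admissible pair *generic* if $w$ has at most one fixed point. The group $S_r$ permutes the generic pairs transitively. Put
$$\mathbb V=\bigoplus_{(w,i)\text{ generic}}K_w\,[w,i],$$
where $K_w$ is the field of rational functions on the subspace $\{y_{w(k)}=-y_k\text{ for all }k\}$.

The algebra $A$ acts on $\mathbb V$ by multiplication, and $S_r$ acts by permuting variables and pairs. No $y_k-y_l$ with $k\neq l$ vanishes in $K_w$, so $R$ acts too.

Let $h(j,j')$ be $1$ if $j=j'+1$, be $-1$ if $j=j'$, and be $0$ otherwise. For admissible $(w_0,i)$, put
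$$x_i=\prod_{\substack{k<l\\ k+l\le r+(1+\varepsilon)/2}}(y_k-y_l)^{h(i_k,i_l)}\;[w_0,i],
\qquad M=M_\gamma^\varepsilon=\sum_iRx_i\subset\mathbb V.\tag{2}$$
If there are no admissible pairs, then $M=N=0$.

**Proposition 4.1.** *Every filtered $\widehat R$-module $N$ satisfying Lemma 3.1(a)–(d) is isomorphic to the completion of $M$.*

*Proof.* Lemma 3.2 used only these properties, so it applies.

**Step 1: the associated primes of $N$ are generic.** By (a), each associated prime over $\widehat A$ is some $\mathfrak p_{w,i}$.

The set of associated primes is $S_r$-stable. Indeed, if $w$ fixes $k$ and $k+1$, then $s_k$ fixes $\mathfrak p_{w,i}$. Otherwise $\alpha_k\notin\mathfrak p_{w,i}$. The element $\alpha_ks_k\in R$ has square $-\alpha_k^2$, so it sends a vector with annihilator $\mathfrak p_{w,i}$ to one with annihilator $s_k\mathfrak p_{w,i}$.

If $w$ has two fixed points, we may therefore assume that they are $k,k+1$. Filter $N$ by the $N[Y]$ for $\langle s_k\rangle$. The prime $\mathfrak p_{w,i}$ can be associated only to the class containing $w$. Since it contains $\alpha_k$, Lemma 3.2 excludes this.

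**Step 2: localization.** Invert the symmetric elements of $\widehat A$ lying outside the generic primes. By Step 1, $N$ embeds in the result. By (a), the result is a direct sum of one line over $\mathrm{Frac}\,O_{w,i}$ for each generic pair.

The $\alpha_k$ are now invertible, so $S_r$ acts semilinearly. The stabilizer $\Gamma$ of a pair acts faithfully on the corresponding field. By Hilbert's Theorem 90 we obtain an $\widehat R$-embedding
$$N\subset\widehat{\mathbb V}:=\bigoplus\mathrm{Frac}(O_{w,i})[w,i].$$
The $(w,i)$-coordinate vanishes on $N_\Omega$ if $w\notin\Omega$. It identifies $e(i)\mathrm{gr}_w$ with a fractional ideal $O_{w,i}\xi_{w,i}$.

**Step 3: comparison with an explicit product.** For generic $(w,i)$, the involution $(k,l)\mapsto(w(l),w(k))$ on pairs of distinct indices preserves the function $(y_k-y_l)^{h(i_k,i_l)}\in K_w$. Let $C_{w,i}$ be the product of these functions over the orbits containing a pair with $k<l$. When $\varepsilon=-1$, omit the one-element orbits. Then $x_i=C_{w_0,i}[w_0,i]$.

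Write $\sim$ for equality up to a unit. For an ascent $k$, Lemma 3.2 gives
$$\xi_{w,i}\sim\alpha_k^{h(i_k,i_{k+1})}s_k(\xi_{s_kws_k,s_ki}).$$
The same relation holds for $C$, because the two products differ exactly by the orbit of $(k,k+1)$.

Now suppose $w(k)=k+1$.

- If $|i_k|\ge1$, then $s_k=\psi_k$, so $\xi_{w,s_ki}\sim s_k\xi_{w,i}$.
- If $i_k=0$, the same relation holds. Indeed, $s_k=1-\alpha_k\psi_k$ preserves $e(i)\mathrm{gr}_w$, since $\alpha_k$ kills $\mathrm{gr}_{ws_k}$.
- If $i_k=-\varepsilon/2$, then (d) gives $\xi_{w,s_ki}\sim\alpha_k^{(1+\varepsilon)/2}s_k\xi_{w,i}$.

In each case $C$ satisfies the same relation. Hence $u_{w,i}=\xi_{w,i}/C_{w,i}$ is an $S_r$-invariant family up to units.

**Step 4: removing the units.** For $g\in\Gamma$, let $\chi(g)$ be the constant term of the unit $g(u_{w,i})/u_{w,i}$. This is a character of $\Gamma$, compatible with conjugation of the pair. We show that it is trivial.

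The group $\Gamma$ is generated by the transpositions $(k\ w(k))$ with $i_k=0$, and the products $(k\ l)(w(k)\ w(l))$ that exchange two 2-cycles with $i_k=i_l$.

For the first type, conjugate so that $w(k)=k+1$. Write $s_k\xi=\theta\xi$. Since $\theta\,s_k(\theta)=1$, we have $\theta\equiv\pm1\pmod{\alpha_k}$. The ideal $O_{w,i}\xi$ is stable under $\alpha_k^{-1}(1-s_k)$ exactly when the sign is $+$.

If $\varepsilon=-1$, this ideal is stable because $\mathrm{gr}_{ws_k}=0$. If $\varepsilon=1$, Lemma 3.2 shows that the coordinate is injective on $e(i)N[\{ws_k,w\}]$, and that the ideal is not stable. So $\theta\equiv-\varepsilon$. Also $s_kC=-\varepsilon C$. Thus $\chi(s_k)=1$.

For the second type, conjugate so that $w=w_0$, $i_1=i_2$ and $g=s_1s_{r-1}$. Put $b=\xi[w_0,i]$ and $w'=w_0g$. Both $\psi_1b$ and $\psi_{r-1}b$ generate $e(i)\mathrm{gr}_{w'}$. The only involution above $w'$ is $w_0$. Hence
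$$\psi_1b-\phi\,\psi_{r-1}b\in\widehat Ab\quad\text{for some }\phi\in\mathbb C[[y]].$$
We have $\alpha_{r-1}=\alpha_1$ in $K_{w_0}$, and $\alpha_{r-1}=-\alpha_1$ in $K_{w'}$. The $w_0$-coordinate therefore gives $\phi(0)=1$. The $w'$-coordinate gives $s_1\xi=-\phi\,s_{r-1}\xi$. Thus $g\xi/\xi$ has constant term $-1$. Also $gC=-C$, from the factor $\alpha_1^{-1}$. Thus $\chi(g)=1$.

It follows that $\sum_{g\in\Gamma}g(u_{w,i})$ is a $\Gamma$-invariant unit multiple of $u_{w,i}$. Extend it to an $S_r$-invariant family. Division by this family is an $\widehat R$-automorphism of $\widehat{\mathbb V}$, and carries $N_{\{w_0\}}$ onto $\sum_i\widehat Ax_i$. Since $N_{\{w_0\}}$ generates $N$, the proposition follows. ∎

**Proof of Theorem C.** The first assertion follows from (1) and Proposition 4.1. By (Z1), the simple $R$-module attached to $\mathfrak m$ is independent of $\rho$. This gives part 1.

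For part 2, twist $N$ by the Iwahori–Matsumoto involution. This automorphism inverts the $z_k$ and preserves every parabolic subalgebra. It negates words, so it sends a selfdual irreducible $\pi$ to $\pi^Z$.

The twisted module still satisfies (a)–(c). If $c=0$, condition (d) is empty, so the twisted module is the completion of $M_\gamma^\varepsilon$. If $c=\frac12$, admissibility is independent of $\varepsilon$, and (d) holds with $-\varepsilon$. The twisted module is then the completion of $M_\gamma^{-\varepsilon}$, whose simple quotients are the $\eta$-distinguished representations. ∎

## 5. Reduction to the core

Let $\pi$ be irreducible and selfdual. Suppose a word of $\pi$ begins with some $j\ne\pm c$. Let $n$ and $\pi_1$ be as in (Z2).

By selfduality, the longest terminal run of $-j$ in a word of $\pi$ has length $n$. Since $j\ne-j$, the same is true for $\pi_1$. The mirror image of (Z2) gives
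$$\pi\hookrightarrow I:=\rho_j^{\times n}\times\pi'\times\rho_{-j}^{\times n},\tag{3}$$
where $\pi'$ is irreducible and has no word beginning with $j$ or ending with $-j$. We call $\pi\rightsquigarrow\pi'$ a *reduction step*.

Only the trivial shuffle gives words of $I$ beginning with $j^n$ and ending with $(-j)^n$. The corresponding part of $I$ is the irreducible module $\rho_j^{\times n}\boxtimes\pi'\boxtimes\rho_{-j}^{\times n}$. By Frobenius reciprocity, every nonzero submodule of $I$ contains this part. Hence $I$ has simple socle $\pi$, with no grading shift. The multiset of these words is stable under mirror images, so $\pi'$ is selfdual.

**Lemma 5.1.** *Reduction steps preserve $\lambda,\mu,t$ and $f$. Every maximal sequence of steps starting from $\pi$ ends at $\mathrm{core}(\pi)$.*

*Proof.* Let $S$ be one of $\{c\}$, $\{-c\}$, $\{c,-c\}$. List the ends of the segments containing $S$ in the order of (Z2). Ladders correspond to strictly decreasing subsequences. By Greene's theorem, their partition is the list of column lengths of the Robinson–Schensted shape of this sequence.

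If $j<-c$, the operation in (Z2) does not affect the sequence. If $j>c$, the segments containing $S$ give a terminal part of the bracket sequence. The operation then acts on our sequence by a power of a crystal operator, which preserves the shape [Lo, Chapter 5]. The mirror operation is handled by replacing $S$ with $-S$.

So $\lambda,\mu,t$ are preserved. By the Schützenberger–Knuth theorem on symmetric matrices [Kn, Theorem 4], $f$ is the number of odd parts of $\mu$. Hence $f$ is preserved too.

Now suppose that no step applies to $L(\mathfrak m)$. For every $j\ne\pm c$, (Z2) injects the segments ending at $j$ into those ending at $j-1$, strictly lowering beginnings. All ends are therefore at least $-c$. By symmetry, all beginnings are at most $c$. The segments with end at least $c$ split into ladders with ends $c,c+1,\dots,c+k-1$, for various $k$.

Give $[a,b]$ the weight $a+b$. The total weight of $\mathfrak m$ is zero.

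- If the last segment of one of these ladders begins at or before $-c$, the ladder has weight at most zero. Equality holds exactly for the multisegment of $U(k+2c,k)$.
- Otherwise $c=\frac12$ and the last segment is $[\frac12,k-\frac12]$. Adjoin its mirror image. The enlarged ladder has weight at most zero, with equality exactly for $U(k,k+1)$.

When $c=\frac12$, the adjoined segments exhaust those ending at $-\frac12$, by symmetry. So equality holds for every ladder, and $L(\mathfrak m)$ is the product of the corresponding Speh representations.

The two types contribute $(k,k)$ and $(k,k-1)$, respectively, to $(\lambda_p,\mu_p)$. To see that these contributions compute $\lambda$ and $\mu$, note that a union of $\ell$ ladders contains at most $\ell$ segments with any given end, and that the $\ell$ longest of our ladders attain this bound. This gives the formula for the core. ∎

The multisegment of $U(a,b)$ contains a selfdual segment exactly when $b$ is odd. By (D3) and Lemma 5.1, the number of non-distinguished factors of the core is therefore
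$$\beta(\mathfrak m)=\begin{cases}t(\mathfrak m)-f(\mathfrak m)&\kappa=1,\\ f(\mathfrak m)&\kappa=-1.\end{cases}\tag{4}$$

## 6. The degree of a period

We identify $N$ with the completion of $M$. Give $[w,i]$ the degree $-\#\{k<l:i_k=i_l+1\}$, plus a constant depending only on $\gamma$ and $\varepsilon$. This is compatible with the grading of $R$. The $x_i$ are homogeneous, so $M$ is graded.

Write $\mathrm{fix}(w)$ for the number of fixed points of $w$. Pairing $(k,l)$ with $(r+1-l,r+1-k)$ in (2) shows that the constant can be chosen so that
$$\deg x_i=-\tfrac12\mathrm{fix}(w_0)+\varepsilon\,\#\{k\le r/2:i_k=\tfrac12\}.$$

Set $b_{w_0,i}=x_i$. For any other admissible $(w,i)$, choose an ascent $k$ and set $b_{w,i}=\psi_kb_{w^+,s_ki}$. By Lemma 3.2, $b_{w,i}$ lies in $N_{\ge w}$ and generates $e(i)\mathrm{gr}_w$. Its degree is
$$\deg b_{w,i}=-\frac12\sum_{\substack{k<l\\w(k)<w(l)}}i_k\cdot i_l-\frac12\mathrm{fix}(w)+\varepsilon\,\#\{k:k<w(k),\ i_k=\tfrac12\}.\tag{5}$$
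This follows by descending induction. If $w^+=s_kws_k$, passing to $w$ adds two terms equal to $i_k\cdot i_{k+1}$ to the sum. If $w^+=ws_k$, it adds one term equal to $2$, and two fixed points.

For distinguished irreducible $\pi$, the graded space $\mathrm{Hom}_R(M,\pi)$ has dimension one. So there is a unique $d(\pi)$ with a degree-preserving surjection
$$M\to\pi\langle d(\pi)\rangle.$$

We first consider three cases, and define $\delta(\pi)$ for selfdual $\pi=L(\mathfrak m)$ as follows.

| Case | $c$ | $\varepsilon$ | $\delta(\pi)$ |
|---|---|---|---|
| I | $0$ | $1$ | $-t(\mathfrak m)/2$ |
| II | $0$ | $-1$ | $0$ |
| III | $1/2$ | $1$ | $\frac12\sum_p\mu_p(\mathfrak m)$ |

Reduction steps preserve $\delta$.

**Lemma 6.1.** *In cases I–III, every distinguished irreducible $\pi$ satisfies $d(\pi)\ge\delta(\pi)$.*

*Proof.* Order the segments $\Delta_1,\dots,\Delta_\ell$ of $\mathfrak m$ by increasing end, putting longer segments first in a tie. Let $i$ be the concatenation of their words.

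Any partition of $i$ into subsequences spelling the segments of $\mathfrak m$ is the partition into these $\ell$ blocks. Indeed, the first letter of the last block is maximal, so it begins a subsequence. That subsequence is at least as long as the last block, and hence equals it. Now use induction. (Compare [Gu, Lemma 3.3].)

Let $n_\Delta$ be the multiplicity of $\Delta$, and put $D=\sum_\Delta\binom{n_\Delta}2$. The word $i$ arises in $\nabla(\mathfrak m)$ only by permuting equal blocks. Each inversion of blocks adds $\Delta\cdot\Delta=2$ to the degree. Thus $e(i)\nabla(\mathfrak m)$ has dimension $\prod n_\Delta!$, and its degrees are symmetric about $D$.

This whole space lies in $\pi$, since the Jacquet module of $\pi$ surjects onto the irreducible module $\boxtimes_\Delta\Delta^{\times n_\Delta}$. Hence $\pi\langle D\rangle\subset\nabla(\mathfrak m)$.

Apply Lemma 3.3 to the resulting map
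$$M\to(\Delta_1\boxtimes\dots\boxtimes\Delta_\ell)\langle d(\pi)-D\rangle.$$
The target is one-dimensional. We obtain $w$, decreasing on each block, with $d(\pi)=D+\deg b_{w,i}$. The image under $w$ of block $p$ spells $\Delta_p^*$. So $w$ permutes the blocks by an involution $u$ with $\Delta_{u(p)}=\Delta_p^*$.

Suppose $p<p'$ and $u(p)<u(p')$. By our ordering, $\Delta_p$ and $\Delta_{p'}$ are either equal, or nested with different beginnings and different ends. In the latter case $\Delta_p\cdot\Delta_{p'}=0$. The first term of (5) is therefore at least $-D$.

In case I, $\mathrm{fix}(w)\le f(\mathfrak m)\le t(\mathfrak m)$. In cases II and III there are no fixed points. In case III, each $\Delta_p$ containing both $\pm\frac12$ with $p\le u(p)$ contributes $1$ to the last term. These make up at least half of the segments containing both $\pm\frac12$. ∎

**Lemma 6.2.** *In cases I–III, let $\pi=U_1\times\dots\times U_\ell$ be a core with all factors distinguished. Then $d(\pi)=\delta(\pi)$.*

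*Proof.* Apply Lemma 3.1(e) to the class of the identity. It gives a nonzero map $g:M\to U_1\boxtimes\dots\boxtimes U_\ell$ that factors through the quotient for this class. By (D1), $g$ is homogeneous.

Lemma 3.3 gives $g(b_{w,i})\ne0$, where $w$ reverses each block. By (Z3), the target is concentrated in degree zero. So $g$ becomes degree-preserving after shifting the target by $\deg b_{w,i}$.

Let $\gamma_p$ be the support of $U_p$, and put $B=\sum_{p<p'}\gamma_p\cdot\gamma_{p'}$. The first term of (5) is $-B/2$. The remaining terms sum to $\delta(\pi)$:

- In case I, each factor is $U(k,k)$ with $k$ odd, and gives one fixed point.
- In case II, both terms vanish.
- In case III, each factor is $U(k+1,k)$ with $k$ even, or $U(k,k+1)$ with $k$ odd. By (Z3), the first half of its mirror-symmetric word contains respectively $k/2$ or $(k-1)/2$ letters $\frac12$. In both cases this is $\mu_p/2$.

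Taking mirror images sends a shuffle of degree $d$ in $U_1\times\dots\times U_\ell$ to one of degree $B-d$. So this graded product is $\pi\langle B/2\rangle$. Hence $d(\pi)=\deg b_{w,i}+B/2=\delta(\pi)$. ∎

**Lemma 6.3.** *Consider a reduction step (3), for any $c$ and $\varepsilon$. If $\pi$ is distinguished, so is $\pi'$. If $\pi'$ is distinguished, there is a nonzero degree-preserving map $M\to I\langle d(\pi')\rangle$.*

*Proof.* A nonzero map $M\to I$ corresponds to a nonzero map
$$g:M\to\rho_j^{\times n}\boxtimes\pi'\boxtimes\rho_{-j}^{\times n}.$$
Take $(w,i)$ from Lemma 3.3. No position of the first block is sent to the first block, since $j\ne-j$. If one were sent to the middle block, the last position of the middle block would be sent to the first block. A word of $\pi'$ would then end with $-j$, which is impossible.

Hence $w=w_0$, $g(x_i)\ne0$, and $\pi'$ is distinguished. This proves the first assertion.

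If $\pi'$ is distinguished, such a $g$ exists by (1) and (D2) applied to $I^\vee$. Choose it homogeneous. Let $M'$ be the module (2) for the support of $\pi'$.

For $i=(j^n,i',(-j)^n)$, the product defining $x_i$ is the product defining $x_{i'}$, times a function of the outer variables, times
$$\prod_{k\le n<l\le r-n}(y_k-y_l)^{h(j,i_l)}.$$
These extra factors are invariant under simultaneous permutations of the middle letters and variables. Therefore $x_{i'}\mapsto x_i$ defines a map $M'\to M$, linear over the middle quiver Hecke algebra. It preserves degrees because $j\ne\pm\frac12$.

Let $g'$ span $\mathrm{Hom}(M',\pi')$. Then
$$g(x_i)=v\otimes g'(x_{i'})$$
for a nonzero homogeneous $v\in\rho_j^{\times n}\otimes\rho_{-j}^{\times n}$ independent of $i'$. It remains to show that $\deg v=0$.

We have
$$(y_k+y_{r+1-k})x_i=0\quad(k\le n),\qquad \psi_kx_i=\psi_{r-k}x_i\quad(k<n).$$
The second identity follows from $s_ks_{r-k}x_i=-x_i$ by the coordinate computation in Step 4 of Proposition 4.1. The vector $v$ satisfies the same relations.

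View $v$ as a linear map from the dual space of $\rho_{-j}^{\times n}$ to $\rho_j^{\times n}$. The relations say that its image, and the annihilator of its kernel, are submodules. Both modules are simple, so this map is bijective. Their graded dimensions are symmetric about zero, so $\deg v=0$. ∎

**Lemma 6.4.** *In cases I–III, every selfdual constituent $\tau$ of the representation $I$ in (3) satisfies $\delta(\tau)\ge\delta(\pi')$.*

*Proof.* Case II is immediate. Case III follows from (Z1), because a union–intersection operation cannot decrease the number of segments containing both $\pm\frac12$.

In case I, let $\mathrm{run}(V)$ be the largest number of consecutive zeros in a word of $V$. Since $j\ne0$,
$$\mathrm{run}(\pi')\le\mathrm{run}(\pi)\le\mathrm{run}(I)=\mathrm{run}(\pi').$$
So reduction steps preserve this number. By (Z3), its value on a core is the number of factors. Thus $\mathrm{run}=t$ on all selfdual irreducibles, and $t(\tau)\le\mathrm{run}(I)=t(\pi')$. ∎

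**Proof of Theorem B.** Part 1 follows from Lemmas 5.1 and 6.3 and from (D3).

For part 2, first assume one of cases I–III. We prove by induction on the number of reduction steps that $\pi$ is distinguished and that $d(\pi)=\delta(\pi)$. For a core, this follows from (D2) and Lemma 6.2.

Otherwise take a step $\pi\rightsquigarrow\pi'$, and put $d=\delta(\pi)=\delta(\pi')$. By induction and Lemma 6.3, there is a nonzero degree-preserving map $M\to I\langle d\rangle$. Its image contains the socle $\pi\langle d\rangle$.

Suppose the image is larger than the socle. By (K2), it then has a simple quotient $\tau\langle d'\rangle$ with $d'<d$. This $\tau$ is a quotient of $M$, so it is distinguished and $d(\tau)=d'$. But Lemmas 6.1 and 6.4 give
$$d'=d(\tau)\ge\delta(\tau)\ge\delta(\pi')=d,$$
a contradiction. The image is therefore $\pi\langle d\rangle$, which completes the induction.

Finally let $c=\frac12$ and $\varepsilon=-1$. The Zelevinsky involution reverses words, so it turns a reduction step at $j$ into one at $-j$. Hence $\mathrm{core}(\pi^Z)=\mathrm{core}(\pi)^Z$. By Theorem C, all factors of this core are $\eta$-distinguished. Twisting into case III shows that $\pi^Z$ is $\eta$-distinguished. By Theorem C again, $\pi$ is distinguished. ∎

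## 7. Proof of Theorem A

**Lemma 7.1.** *Suppose $L(\mathfrak m)$ is distinguished and $\mathfrak m\ne0$. Let $\Delta=[a,b]$ be a shortest segment among those with the largest end. Remove all copies of $\Delta$ and $\Delta^*$ to obtain $\mathfrak m'$. Then $L(\mathfrak m')$ is distinguished.*

*Proof.* All letters lie in $[-b,b]$. Let $n$ be the multiplicity of $\Delta$.

Suppose first that $\Delta=\Delta^*$. Then neither $b$ nor $-b$ occurs in $\mathfrak m'$. By (Z1), $L(\mathfrak m)\hookrightarrow L(\mathfrak m')\times\Delta^{\times n}$. Take $w$ from Lemma 3.3. The last position carries $-b$, so its partner lies in the last block. Since $w$ decreases on that block, it preserves it. Hence $L(\mathfrak m')$ is distinguished.

Otherwise $a>-b$, and (Z1) gives
$$L(\mathfrak m)\hookrightarrow(\Delta^*)^{\times n}\times L(\mathfrak m')\times\Delta^{\times n}.$$
Again take $w$ from Lemma 3.3. The first position of the last block carries $b$. Its partner $l$ carries $-b$, so it is not in the last block.

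Suppose $l$ is in the middle block. All earlier positions of that block are then sent to the last block, so they carry letters at most $-a$. The middle word is a shuffle of the segments of $\mathfrak m'$. The segment through $l$ must therefore be $[-b,b']$ with $b'\le-a$. Its mirror image belongs to $\mathfrak m'$, ends at $b$, and is no longer than $\Delta$. This contradicts the definition of $\mathfrak m'$.

So $l$ is in the first block. Then $w$ exchanges the outer blocks and preserves the middle one, and $L(\mathfrak m')$ is distinguished. ∎

By (4), condition $(\star)$ says that $\mathfrak m$ is selfdual and $\beta(\mathfrak m)=0$. Its sufficiency is therefore Theorem B(2).

Conversely, suppose that $L(\mathfrak m)$ is distinguished and that no segment containing $c$ is repeated. We prove $\beta(\mathfrak m)=0$ by induction on the number of segments, the empty case being trivial. With $\mathfrak m'$ as in Lemma 7.1, induction gives $\beta(\mathfrak m')=0$. There are three possibilities.

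- If neither $\Delta$ nor $\Delta^*$ contains $c$, then $f$ and $t$ are unchanged.
- If $\Delta=\Delta^*$, it occurs once and contains every other segment. Both $f$ and $t$ drop by one.
- Otherwise $\Delta$ and $\Delta^*$ each occur once and are not nested. Then $f$ is unchanged and $t$ drops by at most one.

In each case $\beta(\mathfrak m)\le1$. By Theorem B(1), $\beta(\mathfrak m)$ is even. Hence $\beta(\mathfrak m)=0$. ∎
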